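\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}

\title[On recognition of direct products of simple groups]{On recognition of almost all direct products of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite groups are isospectral if they have the same set of element orders. Let $P=X_1(p_1)\times\dots\times X_k(p_k)$ be a direct product of simple groups over prime fields, where the Lie types $X_i$ are fixed and differ from $B_2$, $B_4$ and $C_4$. We prove that for almost all tuples of primes $(p_1,\dots,p_k)$, every finite group isospectral to $P$ lies between $P$ and $\Aut P$. The three excluded types are true exceptions. It follows that for every $k$, almost all direct products of $k$ nonabelian simple groups are determined up to isomorphism by their element orders. The same holds for products of simple groups with abelian Sylow $2$-subgroups.
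\end{abstract}

\footnotetext{{\em $2020$ Mathematics Subject Classification}: 20D60, 20D06.\\
{\em Keywords}: simple group of Lie type, direct product, spectrum of a group, recognition by spectrum.}

\maketitle

\section{Introduction}

The element orders of a finite group $G$ form its {\em spectrum} $\omega(G)$, and finite groups with equal spectra are {\em isospectral}. One calls $G$ {\em recognizable}, {\em almost recognizable} or {\em unrecognizable} when the number of isomorphism types of finite groups isospectral to $G$ is one, finite or infinite, respectively. V.~D. Mazurov and W. Shi \cite{MS} showed that a group with nontrivial solvable radical is unrecognizable. So the recognition problem concerns groups whose socle is a direct product of nonabelian simple groups.

For a single simple group $L$, Mazurov conjectured that, with explicit exceptions, every group isospectral to $L$ lies between $L$ and $\Aut L$. Forty years of work, surveyed in \cite{Survey} and recently completed by M.~A. Grechkoseeva, A.~M. Staroletov and A.~V. Vasil'ev \cite{GSV}, have confirmed this conjecture.

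For products of several simple groups, recognizability is known for special families only. These include the squares of $J_4$ \cite{GM}, of the Suzuki groups other than $Sz(32)$ \cite{M,WVGZ}, and of the small Ree groups and $J_1$ \cite{LMVW}, as well as the powers $L_n(2)^k$ with $n=2^l\geq56k^2$ \cite{YGSV}. The results closest to ours give specially chosen sequences of primes $p_i$ for which the products of the groups $Sz(2^{p_i})$ \cite[Theorem~4.6]{Survey}, or of the groups ${}^2G_2(3^{p_i})$ \cite[Theorem~1]{GV}, are recognizable.

T. Li, A.~R. Moghaddamfar, A.~V. Vasil'ev and Zh. Wang asked which groups with abelian Sylow $2$-subgroups are recognizable \cite[Problem~1.4]{LMVW}. As noted in \cite{GV}, a complete answer can hardly be expected. Indeed, arithmetic coincidences between the factors can destroy recognizability. The square of $L_2(q)$ is always unrecognizable \cite{LMVW}. So is $L_2(5)\times L_2(11)$, which has the same maximal element orders $22,30,33,55$ as the product of $L_2(5)$ and the Frobenius group of order $110$. We show that such failures are rare: the analogue of Mazurov's conjecture holds for a typical direct product, with any number of factors.

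By a {\em Lie type} we mean one of
\begin{gather*}
A_n\ (n\geq1),\quad {}^2A_n\ (n\geq2),\quad B_n\ (n\geq2),\quad C_n\ (n\geq3),\quad D_n,\ {}^2D_n\ (n\geq4),\\
G_2,\quad {}^3D_4,\quad F_4,\quad E_6,\quad {}^2E_6,\quad E_7,\quad E_8.
\end{gather*}
The subscript of a type $X$ is its rank $\rk X$, and $X(q)$ is the simple group of type $X$ over the field of order~$q$. A property holds for {\em almost all} tuples of primes $(p_1,\dots,p_k)$ if the proportion of tuples having it, among those with $p_i\leq x_i$ for all $i$, tends to $1$ as $\min x_i\to\infty$.

\begin{theorem}\label{th1}
Let $X_1,\dots,X_k$ be Lie types, not necessarily distinct, other than $B_2$, $B_4$ and $C_4$. Then the following holds for almost all tuples of primes $(p_1,\dots,p_k)$. If $G$ is a finite group isospectral to
$$P=X_1(p_1)\times\dots\times X_k(p_k),$$
then, up to isomorphism, $P\leq G\leq\Aut P$ and $G\cap\prod_i\Inndiag X_i(p_i)=P$. In particular, $P$ is almost recognizable, and it is recognizable if each $X_i$ is one of $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$, $E_8$.
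\end{theorem}

The list of excluded types is exact. The groups $B_2(p)$, $B_4(p)$ and $C_4(p)$ are unrecognizable for every prime $p>7$ \cite[Theorem~1]{GSV}, and hence so is every group having one of them as a direct factor. Graph automorphisms cannot be ruled out either: for $p\equiv5\pmod{12}$, the group $L_3(p)$ is isospectral to its extension by one \cite[Lemma~2.2]{Survey}.

When simple groups are listed by their orders, the theorem gives the following. The last assertion answers the question of \cite{LMVW} for almost all direct products with a given number of simple factors.

\begin{corollary}\label{cor}
For every $k$, the proportion of tuples of nonabelian simple groups $(L_1,\dots,L_k)$ with recognizable direct product, among those with $|L_i|\leq x_i$ for all $i$, tends to $1$ as $\min x_i\to\infty$. The same is true if only simple groups with abelian Sylow $2$-subgroups are counted.
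\end{corollary}

The proof of Theorem~\ref{th1} is uniform in the types. It uses the classification of finite simple groups, but none of the recognition theorems for simple groups. We find a composition factor $S_i$ of $G$ for each $i$ and show that it carries all but one of the large prime divisors of $|X_i(p_i)|$. This yields a polynomial equation between $p_i$ and the order of the field of $S_i$. For one simple group, excluding a wrong characteristic of $S_i$ was the hardest part of the problem (see \cite{GSV}). Here it is done by Hilbert's irreducibility theorem.

Since proper prime powers are sparse, one may replace primes by prime powers in the definition of ``almost all''. However, the theorem says nothing about any particular nonprime field, about the Suzuki and Ree groups, or about direct powers. This suggests the next question.

\begin{problem}
Let the types $X_i$ be as in Theorem~{\em\ref{th1}}, and fix $M$. Is the product of the groups $X_i(q_i)$ almost recognizable for all sufficiently large prime powers $q_i$ such that $(|X_i(q_i)|,|X_j(q_j)|)\leq M$ whenever $i\neq j$?
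\end{problem}

Section~2 contains general lemmas, and Section~3 deals with groups of Lie type in large characteristic. In Section~4, we list arithmetic properties shared by almost all tuples of primes. Theorem~\ref{th1} and Corollary~\ref{cor} are proved in Section~5.

\section{Preliminaries}

We write $\pi(a)$ for the set of prime divisors of an integer $a$ and put $\pi(G)=\pi(|G|)$. Distinct primes $r,s$ are {\em adjacent} in the prime graph $\Gamma(G)$ if $rs\in\omega(G)$. The multiplicative order of $q$ modulo a prime $r$ is denoted by $e(r,q)$, and $\Phi_e$ is the $e$th cyclotomic polynomial. If $r>e$, then $r$ divides $\Phi_e(q)$ if and only if $e(r,q)=e$.

Let $S$ be a chief factor of $G$. We say that a prime $r\in\pi(G)$ is {\em confined} to $S$ if it does not divide $|G|/|S|$. If $a\in\omega(G)$ and all prime divisors of $a$ are confined to $S$, then $a\in\omega(S)$.

\begin{lemma}\label{l:chief}
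Let $S_1,\dots,S_m$ be distinct nonabelian simple factors of a chief series of $G$, and let $K=\bigcap_iC_G(S_i)$. Then $\prod_i S_i\leq G/K\leq\prod_i\Aut S_i$.
\end{lemma}

\begin{proof}
Since $\Out S_j$ is solvable, $S_j$ is the only nonabelian chief factor of $G/C_G(S_j)$. So for $j\neq i$, the image of $C_G(S_j)$ in $\Aut S_i$ includes $S_i$. Taking an iterated commutator, we see that the same holds for $\bigcap_{j\neq i}C_G(S_j)$.
\end{proof}

The next lemma is a variant of an argument of Vasil'ev \cite{Vas}.

\begin{lemma}\label{l:three}
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be disjoint nonempty subsets of $\pi(G)$ such that primes from different sets are nonadjacent in $\Gamma(G)$. Then every chief series of $G$ has a nonabelian simple factor $S$ such that two of the sets $\Sigma_j$ consist of primes confined to~$S$.
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be the set of factors of the series whose order is divisible by a prime from $\Sigma_j$. A factor lying in two of the sets $\mathcal F_j$ is nonabelian, and it is simple because the corresponding primes are nonadjacent.

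If three distinct primes divide the orders of three distinct factors, then two of them are adjacent \cite[Lemma~1.1]{Vas}. Hence the sets $\mathcal F_j$ have no system of distinct representatives. By Hall's marriage theorem, either two of them are equal to the same singleton, as required, or their union consists of two factors $U$ and $V$, each lying in at least two of the sets. In the latter case, $U\times V$ is a section of $G$ by Lemma~\ref{l:chief}. Then some primes from different $\Sigma_j$ are adjacent, a contradiction.
\end{proof}

\begin{lemma}\label{l:split}
The prime graph of a simple group has no induced cycle of length~$4$.
\end{lemma}

\begin{proof}
By \cite[Theorem~D]{Split}, after identifying the vertices with equal closed neighborhoods, the vertex set becomes a union of a clique and a coclique. An induced $4$-cycle would survive the identification, and it has no such partition.
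\end{proof}

\begin{lemma}[{see \cite[(36.2)]{Asch}}]\label{l:hh}
Let $r,s,t$ be distinct primes, with $r$ odd. Let an element $g$ of order $r$ act nontrivially on a $t$-group $Q$. If $t=2$, assume that $r$ is not a Fermat prime. Then $C_V(g)\neq0$ for every faithful module $V$ for $Q\rtimes\langle g\rangle$ in characteristic~$s$.
\end{lemma}

\begin{lemma}\label{l:hilbert}
Let $f_1,f_2\in\mathbb Q[T]$ be nonconstant, and let $\delta>0$. The proportion of primes $p\leq x$ such that $f_1(p)=f_2(u)$ for a power $u>1$ of a prime $v$ with $v\neq p$ and $v>x^\delta$ tends to $0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Factor $f_2(U)-f_1(T)$ in $\mathbb Q[T,U]$. By the quantitative form of Hilbert's irreducibility theorem \cite{Cohen}, the irreducible factors remain irreducible under the substitution $T=p$ for all but $O(x^{1/2}\log x)$ integers $p\leq x$. So we may assume that $(p,u)$ is a zero of a factor linear in $U$. The leading coefficient in $U$ is constant, hence $u=h(p)$, where $h\in\mathbb Q[T]$ is one of finitely many nonconstant polynomials.

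If $h$ is a monomial, then $p$ divides $u$ for all large $p$, and $v=p$. Otherwise, $h$ has a nonzero root $a_t$ modulo $t$ for all $t$ in a set of primes with $\sum1/t=\infty$. By Dirichlet's theorem, the proportion of primes $p$ with $p\not\equiv a_t\pmod t$ for all such $t\leq y$ tends to $\prod_{t\leq y}(1-1/(t-1))$, which is arbitrarily small for large $y$. For the remaining $p$, some $t\leq y$ divides $u$. This is impossible once $x^\delta>y$.
\end{proof}

\section{Simple groups of Lie type in large characteristic}

We use standard facts on groups of Lie type from \cite{GLS,MT}. Let $Y$ be a Lie type with Weyl group $W$, and let $S=Y(u)$, where $u$ is a power of a prime~$v$. Write $S=\wh S/Z(\wh S)$, where $\wh S=\bG^\sigma$ for a simply connected simple algebraic group $\bG$ and a Frobenius endomorphism $\sigma$.

Fix a number $z\geq\max\{5,|W|\}$ and call a prime {\em big} if it exceeds $z$. Let $a^\sharp$ be the largest divisor of $a$ composed of big primes. In this section, the characteristic is always big. So nontrivial unipotent elements have order $v$, and $\wh S$ is the universal central extension of $S$.

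For a $\sigma$-stable torus $\bT$, the order of $\bT^\sigma$ is the value at $u$ of a product of cyclotomic polynomials, the {\em polynomial} of $\bT$. A finite set $J$ of positive integers is a {\em face} of $Y$ if $\prod_{e\in J}\Phi_e$ divides the polynomial of some maximal torus. The degree of this product is the {\em degree} of $J$. Let $E(Y)$ be the union of all faces.

Write $A_n^-={}^2A_n$ and $A_n^+=A_n$, and similarly for $D_n$ and $E_6$. For $\eps=\pm$, define $e^\eps$ by $\Phi_{e^\eps}(T)=\pm\Phi_e(\eps T)$. The polynomials of maximal tori are well known (see, e.g., \cite[Section~1]{VV}). For $A_{n-1}$, they are $\prod(T^{n_j}-1)/(T-1)$ with $\sum n_j=n$. For $B_n$ and $C_n$, they are $\prod(T^{n_j}\pm1)$ with $\sum n_j=n$. For $D_n^+$ and $D_n^-$, one takes those with an even and an odd number of plus signs, respectively. The faces of $A_n^-$ and $E_6^-$ are obtained from those of $A_n$ and $E_6$ by the map $e\mapsto e^-$. Finally,
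\begin{gather*}
E(G_2)=\{1,2,3,6\},\quad E({}^3D_4)=E(G_2)\cup\{12\},\quad E(F_4)=E({}^3D_4)\cup\{4,8\},\\
E(E_6)=E(F_4)\cup\{5,9\},\quad E(E_7)=E(E_6)\cup\{7,10,14,18\},\\
E(E_8)=E(E_7)\cup\{15,20,24,30\}.
\end{gather*}

\begin{lemma}\label{l:faces}
The following hold:
\begin{enumerate}
\item[(1)] if $r_1,\dots,r_m$ are distinct big primes other than $v$, then $r_1\cdots r_m\in\omega(S)$ if and only if $\{e(r_1,u),\dots,e(r_m,u)\}$ is a face of $Y$;
\item[(2)] if $a=a^\sharp\in\omega(S)$, then there is a polynomial $f=T^\delta\prod_{e\in J}\Phi_e$ such that $a$ divides $f(u)^\sharp$ and $f(u)^\sharp\in\omega(S)$. Here $J$ is a face, $\delta=1$ if $v$ divides $a$, and $\delta=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The orders composed of big primes are the same in $S$ and $\wh S$. Item (1) holds because every semisimple element lies in a $\sigma$-stable maximal torus.

For (2), let $g_s$ and $g_u$ be the semisimple and unipotent parts of an element of order $a$ in $\wh S$. The center of $C_\bG(g_s)$ has component group of order prime to $a$. So $g_s$ lies in the connected center $\bT$, a $\sigma$-stable torus centralizing $g_u$. Let $J$ be the set of indices of the cyclotomic factors of its polynomial. We have $\bT^\sigma\simeq\Lambda/(uw-1)\Lambda$, where $w$ is an automorphism of a lattice $\Lambda$ whose order is finite and has no big prime divisors. Decomposing $\Lambda\otimes\mathbb Z_r$ under $w$, we see that for big $r$, the $r$-exponent of $\bT^\sigma$ is the $r$-part of $\prod_{e\in J}\Phi_e(u)$. This proves (2).
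\end{proof}

The faces almost determine the type. Invariants of this kind go back to Artin; see \cite{BKPS} for closely related results.

\begin{lemma}\label{l:type}
Let $X\neq B_2$ and $Y$ be Lie types, and let $\nu\geq1$. Suppose that a finite set $J$ is a face of $X$ if and only if $\{e/(e,\nu)\mid e\in J\}$ is a face of $Y$. Then $\nu=1$, and either $X=Y$, or $\{X,Y\}=\{B_n,C_n\}$, or $X,Y\in\{B_4,C_4,{}^2D_4\}$.
\end{lemma}

\begin{proof}
Let $t$ be a prime divisor of $\nu$. If $e$ is prime to $t$, then $e/(e,\nu)=te/(te,\nu)$. So if one of $e$ and $te$ lies in $E(X)$, then $\{e,te\}$ is a face of $X$. We find $e$ for which this fails.

Let $t=2$. For $A_{n-1}^\pm$, $B_n$, $C_n$ and $D_n^\pm$, take the largest odd $e\leq n$; this works since $X\neq B_2$. For $G_2$, ${}^3D_4$ and $F_4$, take $e=3$. For the other types, take $e=9$.

Let $t$ be odd. If $(X,t)=({}^3D_4,3)$, take $e=4$. Otherwise, let $e$ be the largest power of $2$ in $E(X)$. For classical $X$, we have $te\notin E(X)$ unless $(X,t)=({}^2A_2,3)$, and $\{2,6\}$ is not a face of ${}^2A_2$. For exceptional $X$, the degree $t\deg\Phi_e$ of $\{e,te\}$ exceeds $\rk X$.

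Thus $\nu=1$, and $X$ and $Y$ have the same faces. Every type has a maximal torus with squarefree polynomial. For $D_n$ with $n$ even, one such polynomial is $(T^2-1)(T^{n-2}+1)$; for the other types, they are visible in Table~\ref{tab} below. So the rank is the largest degree of a face, and $\rk X=\rk Y=n$, say.

The number $\max E$ equals $n+1$ for $A_n$, $2n-2$ for $D_n$, and $2n$ for $B_n$, $C_n$ and ${}^2D_n$. For ${}^2A_n$, it is $2n+2$ if $n$ is even and $2n$ if $n$ is odd. Together with the rank, it separates all types except those within the following groups:
$$\{{}^2A_2,G_2\},\qquad\{{}^3D_4,F_4\},\qquad\{B_n,\ C_n,\ {}^2D_n,\ {}^2A_n\ (n\text{ odd}),\ E_6\ (n=6)\}.$$
Within their groups, $G_2$, $F_4$ and $E_6$ are singled out by the presence of $3$, $4$ and $9$ in $E$, respectively. If $n$ is odd, then $n$ lies in $E$ only for $B_n$ and $C_n$, while $2n-2\in E({}^2D_n)\setminus E({}^2A_n)$ for $n\geq5$. If $n\geq6$ is even, then the only polynomial of a maximal torus of $B_n$ divisible by $\Phi_1\Phi_4\Phi_{2n-6}$ is $(T-1)(T^2+1)(T^{n-3}+1)$. So $\{1,4,2n-6\}$ is a face of $B_n$ and $C_n$ but not of ${}^2D_n$.
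\end{proof}

Now let $L=X(p)$, where $p$ is a big prime and $X\neq B_2$. For $e\geq1$, let $R_e$ be the set of big primes $r$ with $e(r,p)=e$, and put $R_0=\{p\}$. Table~\ref{tab} assigns to $L$ three indices $\alpha,\beta,\gamma$ and two numbers $m_\alpha,m_\beta$. In the table, $d=|\Inndiag L:L|$, and $\Phi_e$ without an argument stands for $\Phi_e(p)$.

\begin{table}[ht]
\caption{}\label{tab}
\small
\renewcommand{\arraystretch}{1.35}
$\begin{array}{|l|c|c|c|c|c|}
\hline
X&\alpha&\beta&\gamma&m_\alpha&m_\beta\\
\hline
A_{n-1}^\eps&n^\eps&(n-1)^\eps&0&\frac{p^n-\eps^n}{d(p-\eps)}&(p^{n-1}-\eps^{n-1})/d\\
B_n,C_n,\ n\text{ odd}&2n&n&0&(p^n+1)/2&(p^n-1)/2\\
B_n,C_n,\ n\text{ even}&2n&2n-2&n-1&(p^n+1)/2&p(p^2-1)(p^{n-1}+1)\\
D_n,\ n\text{ odd}&2n-2&n&0&\frac{(p^{n-1}+1)(p+1)}{d}&(p^n-1)/d\\
D_n,\ n\text{ even}&2n-2&n-1&0&\frac{(p^{n-1}+1)(p+1)}{4}&(p^{n-1}-1)(p-1)/4\\
{}^2D_n&2n-2&2n&0&\frac{(p^{n-1}+1)(p-1)}{d}&(p^n+1)/d\\
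G_2&3&6&0&\Phi_3&\Phi_6\\
{}^3D_4&12&3&6&\Phi_{12}&p(p^2-1)\Phi_3\\
F_4&12&8&0&\Phi_{12}&\Phi_8\\
E_6^\eps&9^\eps&12&0&\Phi_9(\eps p)/d&\Phi_{12}\Phi_3(\eps p)/d\\
E_7&7&14&0&(p^7-1)/2&(p^7+1)/2\\
E_8&24&30&0&\Phi_{24}&\Phi_{30}\\
\hline
\end{array}$
\end{table}

\begin{lemma}\label{l:table}
The following hold:
\begin{enumerate}
\item[(1)] if $\delta\in\{\alpha,\beta\}$ and $r\in R_\delta$, then $r$ and all its neighbors in $\Gamma(L)$ divide $m_\delta$;
\item[(2)] $(m_\alpha,m_\beta)=1$, the prime $p$ does not divide $m_\alpha$, and no prime from $R_\gamma$ divides $m_\alpha m_\beta$.
\end{enumerate}
In particular, primes from different sets among $R_\alpha,R_\beta,R_\gamma$ are nonadjacent.
\end{lemma}

\begin{proof}
Apart from two cases, the centralizer in $L$ of an element of order $r\in R_\delta$ is a maximal torus of order $m_\delta$. If $\delta=\beta$ and $X$ is $B_n$ or $C_n$ with $n$ even, then the centralizer is built from a torus of order $p^{n-1}+1$ and a group of type $A_1(p)$. If $\delta=\beta$ and $X={}^3D_4$, it is built from tori involving only $\Phi_1,\Phi_2,\Phi_3$ and groups of types $A_1(p)$ and $A_2(p)$, see \cite{DM}. This gives (1), which can also be read from \cite{VV,VV2}.

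For $A^\eps_{n-1}$, coprimality follows from $((q^n-1)/(q-1),q^{n-1}-1)=d$, where $q=\eps p$. In the other rows, an odd prime $s$ dividing both numbers would have two incompatible values of $e(s,p)$; for $E_6^\eps$, note that $3$ does not divide $m_\alpha$. Considering $p$ modulo $4$ shows that one of the two numbers is odd. The rest is clear.
\end{proof}

The next observation is known, cf. \cite{Gr}.

\begin{lemma}\label{l:BC}
Let $n\geq3$, $r\in R_{2n-2}$, and let $w$ be the product of $pr$ and the $2$-part of $p^{n-1}+1$. Then $w\in\omega(C_n(p))\setminus\omega(B_n(p))$.
\end{lemma}

\begin{proof}
The subgroup $Sp_{2n-2}(p)\times Sp_2(p)$ of $Sp_{2n}(p)$ has a cyclic subgroup of order $p(p^{n-1}+1)$ meeting the center trivially. In $SO_{2n+1}(p)$, the centralizer of an element of order $r$ is $T\times SO_3(p)$, where $T$ is cyclic of order $p^{n-1}+1$. A semisimple element of this group commuting with an element of order $p$ lies in $T$, and $T\cap\Omega_{2n+1}(p)$ has index $2$ in $T$.
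\end{proof}

We turn to fixed points in cross characteristic. Much sharper results on eigenvalues are due to P.~H. Tiep and A.~E. Zalesski \cite{TZ,TZ2}. Having two primes at our disposal, we can give a short proof for all types at once.

\begin{lemma}\label{l:cross}
Let $r,r'\leq y$ be distinct big primes with $rr'\in\omega(S)$, and suppose that $v>y$ is sufficiently large in terms of $Y$ and $y$. Let $V$ be an irreducible $\ov{\mathbb F}_s\wh S$-module, where $s\notin\{v,r,r'\}$. Then $C_V(g)\neq0$ for some $g\in\wh S$ of order $r$ or~$r'$.
\end{lemma}

\begin{proof}
We may assume that $V$ is nontrivial, so its kernel is central. If a proper parabolic subgroup contains an element $g$ of order $r$ or $r'$, then $g$ acts nontrivially on the unipotent radical, and Lemma~\ref{l:hh} applies.

So suppose that $r$ and $r'$ do not divide the order of any proper parabolic subgroup. By the Borel--Tits theorem, an element of order $r$ or $r'$ commutes with no element of order $v$. Its centralizer in $\bG$ is connected, and so is a maximal torus. The same holds in the dual group $\bG^*$: there the parabolic subgroups have the same orders, and the centralizer is connected since $rr'$ is prime to $|Z(\bG)|$. Take commuting $g,g'\in\wh S$ of orders $r,r'$ and put $A=\langle gg'\rangle$. All nontrivial elements of $A$ have the same centralizer $\bT$ in $\bG$.

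Let $\varphi$ be the Brauer character of $V$. By the Brou\'e--Michel theorem \cite{BM}, there is a semisimple $s'$-element $t$ of $(\bG^*)^\sigma$ such that $\varphi$ is a linear combination of the restrictions to $s'$-elements of characters from the Lusztig series $\mathcal E(\wh S,tt')$. Here $t'$ runs over the $s$-elements commuting with~$t$.

Assume first that $|t|$ is prime to $rr'$. For $\chi\in\mathcal E(\wh S,tt')$ and $1\neq a\in A$, we have \cite[Section~7]{DL}
$$\chi(a)=\sum_{\theta\in\operatorname{Irr}(\bT^\sigma)}\langle\chi,R_\bT^\bG(\theta)\rangle\,\theta(a).$$
Every $\theta$ with nonzero coefficient has order $|tt'|$, so $\theta(a)=1$. Hence $\varphi$ is constant on $A\setminus\{1\}$, and all nontrivial characters of $A$ occur in $V$ with the same multiplicity. This multiplicity is positive, since $A$ acts nontrivially. One of these characters is trivial on $g$, so $C_V(g)\neq0$.

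Now let $r$ or $r'$ divide $|t|$. Then all the elements $tt'$ have the same maximal torus as their centralizer. Each series $\mathcal E(\wh S,tt')$ consists of a single character $\pm R^\bG_{\bT_1}(\theta\theta')$, where $\bT_1$ and $\theta$ are fixed and $\theta'$ has $s$-power order. These characters agree on $s'$-elements. So $\varphi$ is a positive multiple of the restriction of one of them, say $\psi$. We have $|\psi(a)|\leq|W|$ for $1\neq a\in A$, while $\psi(1)=|\wh S|_{v'}/|\bT_1^\sigma|>y|W|$ for large $v$. Therefore $\sum_{a\in\langle g\rangle}\varphi(a)>0$, that is, $C_V(g)\neq0$.
\end{proof}

The reduction in the next proof is a familiar one, cf. \cite{GV}.

\begin{lemma}\label{l:ext}
Let $S,r,r'$ be as in Lemma~{\em\ref{l:cross}}, with $r$ not a Fermat prime. Suppose that $H/K\simeq S$, $(|K|,rr')=1$ and $v\neq s\in\pi(K)$. Then $s$ divides $|C_K(g)|$ for some $g\in H$ of order $r$ or~$r'$.
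\end{lemma}

\begin{proof}
Let $R$ be a Sylow $s$-subgroup of $K$ and $U=\Omega_1(Z(R))$. By the Frattini argument, $N_H(R)$ covers $S$. Let $H_0$ be a minimal subgroup of $N_H(R)$ covering $S$. Then $K_0=H_0\cap K$ lies in the Frattini subgroup of $H_0$, and so is nilpotent. Moreover, every proper normal subgroup of $H_0$ lies in $K_0$. Let $V$ be a composition factor of the $H_0$-module $U\otimes\ov{\mathbb F}_s$. As $s\neq r,r'$, it suffices to find an element of order $r$ or $r'$ with a nonzero fixed vector in $V$.

We may assume that the image $\ov H$ of $H_0$ in $GL(V)$ is nontrivial. The image $\ov K$ of $K_0$ is a nilpotent $s'$-group. If an element of order $r$ in $\ov H$ does not centralize $\ov K$, we apply Lemma~\ref{l:hh} to a Sylow subgroup of $\ov K$. Otherwise, the normal subgroup $C_{\ov H}(\ov K)$ does not lie in $\ov K$, and so equals $\ov H$. Then $\ov H$ is a quotient of $\wh S$, and we apply Lemma~\ref{l:cross}.
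\end{proof}

In the defining characteristic we use weights, as is done in \cite{GT,Zav}.

\begin{lemma}\label{l:def}
Let $L=X(p)$, $X\neq B_2$, and suppose that $R_e\neq\varnothing$ for all $e\in E(X)$. Let $V\neq0$ be an $\mathbb F_pL$-module. Then $L$ has a $p'$-element $g$ of order $a=a^\sharp$ such that $C_V(g)\neq0$ and $pa\notin\omega(L)$. If $X$ is $B_n$ or $C_n$, one can take $a\in R_{2n}$.
\end{lemma}

\begin{proof}
Since we look for a $p'$-element, we may replace $V$ by an irreducible module over $\ov{\mathbb F}_p$. It is the restriction of an irreducible $\bG$-module with $p$-restricted highest weight $\lambda$. By Premet's theorem \cite{Pr}, its weights are the same as in characteristic zero.

If $\lambda$ lies in the root lattice, then $0$ is a weight, and any element of order $a\in R_\alpha$ will do by Lemma~\ref{l:table}. As $Z(\wh L)$ acts trivially, this is always the case for $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ and $E_8$. Otherwise, the weights of $V$ include those of a minuscule module $V_0$ on which $Z(\wh L)$ acts trivially. It suffices to find $g$ with eigenvalue $1$ on~$V_0$.

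For $D_n^\pm$, the module $V_0$ is the natural one, and we take $a\in R_{2n-2}$. For $E_6^\pm$, we take $g\in F_4(p)$ of order $a\in R_{12}$. In both cases $pa\notin\omega(L)$ by Lemma~\ref{l:table}. For ${}^3D_4$, we take $g\in G_2(p)$ of order $a=r_1r_2$ with $r_j\in R_j$. It fixes a vector in each $8$-dimensional module. Every element order of ${}^3D_4(p)$ divisible by $p$ divides $p(p^3\pm1)$ \cite{DM}, so $pa\notin\omega(L)$.

Let $X=A^\eps_{n-1}$, $n\geq3$, and $q=\eps p$. Up to duality, $V_0$ is the $i$th exterior power of the natural module, $1\leq i\leq n/2$. Suppose that $c=(i,n)>1$, and take $a\in R_\alpha$. The eigenvalues of $g$ on the natural module are $\zeta^{q^j}$, $j\in\mathbb Z/n\mathbb Z$, where $\zeta$ has order $a$. Their product over a coset of the subgroup of order $c$ is $1$, because $a$ divides $(q^n-1)/(q^{n/c}-1)$. A union of $i/c$ cosets gives the eigenvalue $1$ on $V_0$.

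Finally, let $(i,n)=1$. Take $g=(g_1,g_2)\in SL_i^\eps(p)\times SL^\eps_{n-i}(p)$ with $|g_2|\in R_{(n-i)^\eps}$, where $|g_1|\in R_{i^\eps}$ if $i>1$ and $g_1=1$ if $i=1$. Then $g$ fixes a vector of $V_0$. If $i=1$, we use Lemma~\ref{l:table}. Let $i>1$. If $pa\in\omega(L)$, then by \cite[Corollary~3]{But}, $a$ divides the least common multiple of some numbers $q^{n_j}-1$ with $\sum n_j\leq n-2$. So each of $i$ and $n-i$ divides some $n_j$. This is impossible, since both $i+(n-i)$ and $i(n-i)$ exceed $n-2$.
\end{proof}

\section{The choice of primes}

Fix types $X_1,\dots,X_k$ as in Theorem~\ref{th1}. Let $N$ be the largest element of the sets $E(X_i)$, and put $F(T)=T\prod_{e\leq N}\Phi_e(T)$. Choose $D$ so that $|X_i(p)|$ divides $F(p)^D$ and is at most $p^D$ for all $i$ and $p$. Put $D_1=kD+1$.

The orders of maximal tori show that there is an absolute constant $c>0$ such that every simple group of Lie type of rank $n$ over a field of order $u$ has an element of order at least $u^{cn}$. So for every $\eta>0$ there is an integer $b=b(\eta)\geq\max\rk X_i$ with the following property:
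\begin{equation}\label{eq:b}
\text{if }v>x^{\eta/2}\text{ and }Y(v^\nu)\text{ has exponent at most }x^{D_1}\text{, then }\nu\rk Y\leq b.
\end{equation}
We call $z$ {\em admissible} for $\eta$ if it exceeds $5$, the order of the Weyl group of $Y$, $b\max E(Y)$ and $|\Out Y(v^\nu)|$ for all types $Y$ of rank at most $b$, all $\nu\leq b$ and all primes $v$. All large $z$ are admissible. Big primes and $a^\sharp$ refer to $z$.

\begin{proposition}\label{p:generic}
For every $\kappa>0$, there are $\eta\in(0,1/4)$, an admissible $z$, and integers $M$ and $y$ with the following property. If $\min x_i$ is large enough, then all but a proportion $\kappa$ of the tuples of primes $p_i\leq x_i$ satisfy the conditions below for all $i$ and all $e\leq N$.
\begin{enumerate}
\item[(1)] $p_i>x_i^{1/2}$, and $\Phi_e(p_i)$ has a prime divisor greater than $x_i^\eta$.
\item[(2)] If a prime greater than $x_i^\eta$ divides both $F(p_i)$ and the order of a nonabelian simple group of exponent at most $x_i^{D_1}$, then this group is of Lie type in characteristic greater than $x_i^{\eta/2}$.
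\item[(3)] No big prime divides two of the numbers $F(p_1),\dots,F(p_k)$.
\item[(4)] The number $a=\prod_jF(p_j)^D$ satisfies $a/a^\sharp\leq M$.
\item[(5)] $\Phi_e(p_i)$ has two distinct big prime divisors that are at most $y$ and are not Fermat primes.
\item[(6)] Let $f_1$ be a monic nonconstant divisor of $F$, let $f_2$ be a nonconstant product of cyclotomic polynomials of degree $\deg f_2\leq b$, and let $c_1,c_2\leq(zM)^b$ be positive integers. If $c_1f_1(p_i)=c_2f_2(u)$ for a power $u>1$ of a prime $v>x_i^{\eta/2}$, then $v=p_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be a random prime not exceeding $x$. Below, $C$ denotes constants depending only on $F$. Since $F$ is separable, it has at most $C$ roots modulo any prime power $m$. Using the Brun--Titchmarsh inequality for $m\leq x^{1/2}$ and counting all integers for $m>x^{1/2}$, we obtain
\begin{equation}\label{eq:BT}
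\Pr\bigl(m\text{ divides }F(p)\bigr)\leq C/\min\{m,x^{1/3}\}.
\end{equation}
We choose $\eta,z,M,y$ in this order so that each of the six conditions fails with probability less than $\kappa/6$.

(1) Let $A$ be the largest divisor of $F(p)$ composed of primes $t\leq x^\eta$. By \eqref{eq:BT}, outside an event of probability at most $Cx^{\eta-1/3}$, no prime power greater than $x^{1/3}$ divides $A$. The contribution of the smaller prime powers to $\log A$ has mean at most
$$C\sum_{t\leq x^\eta}\frac{\log t}{t-1}\leq C\eta\log x.$$
So $\Pr(A>x^{1/4})\leq C\eta+o(1)$. Almost always $p>x^{1/2}$, and then $\Phi_e(p)\geq p-1>x^{1/4}$. It remains to take $\eta$ small.

(2) For large $x$, the group in question is neither sporadic nor alternating, because the product of the primes up to $x^\eta$ exceeds $x^{D_1}$. In each characteristic, there are $O(\log^2x)$ simple groups of Lie type of exponent at most $x^{D_1}$, and the order of each has $O(\log x)$ prime divisors. So the groups in characteristic at most $x^{\eta/2}$ involve $O(x^{\eta/2}\log^3x)$ primes in total. By \eqref{eq:BT}, the probability that one of these primes exceeds $x^\eta$ and divides $F(p)$ is $O(x^{-\eta/2}\log^3x)$.

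(3) Let $i\neq j$ and $x_i\leq x_j$. By \eqref{eq:BT}, a common prime divisor of $F(p_i)$ and $F(p_j)$ in $(z,x_i^{1/3}]$ exists with probability at most $C\sum_{r>z}r^{-2}\leq C/z$. Given $p_i$, the number $F(p_i)$ has at most $C$ prime divisors greater than $x_i^{1/3}$, and each divides $F(p_j)$ with probability at most $Cx_i^{-1/3}$. We take $z$ large and admissible.

(4) Apply \eqref{eq:BT} to a high power of each prime $t\leq z$.

(5) The sum of $1/t$ over the big non-Fermat primes $t\equiv1\pmod e$ diverges. By Dirichlet's theorem, for such $t\leq y$ the events ``$t$ divides $\Phi_e(p)$'' become independent as $x\to\infty$, with limiting probabilities at least $1/(t-1)$. So for large $y$, at least two of them occur with probability close to~$1$.

(6) There are finitely many equations, and Lemma~\ref{l:hilbert} applies to each.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Fix $\kappa>0$ and the constants from Proposition~\ref{p:generic}. We may assume that $x_1\leq\dots\leq x_k$. Let $x_1$ be sufficiently large in terms of these constants, and let $(p_1,\dots,p_k)$ satisfy conditions (1)--(6), which we cite as (P1)--(P6). Since $\kappa$ is arbitrary, it suffices to prove the conclusion of the theorem for this tuple.

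Put $L_i=X_i(p_i)$ and $P=L_1\times\dots\times L_k$, and let $\omega(G)=\omega(P)$. We add the index $i$ to the notation of Section~3 for $L_i$, writing $R_{i,e}$, $\alpha_i$, $m_{i,\delta}$ and so on. For $1\leq e\leq N$, fix two primes in $R_{i,e}$ as in (P5) and call them the {\em witnesses} of $R_{i,e}$.

By (P3), every big prime in $\pi(G)$ divides the order of exactly one $L_i$. Hence
\begin{equation}\label{eq:priv}
\text{if }a=a^\sharp\text{ and }\pi(a)\subseteq\pi(L_i)\text{, then }a\in\omega(G)\iff a\in\omega(L_i).
\end{equation}
Given a prime $s$, Lemma~\ref{l:table} allows us to choose $\delta_i\in\{\alpha_i,\beta_i\}$ so that $s$ does not divide $m_{i,\delta_i}$. We say that the witnesses of this set $R_{i,\delta_i}$ {\em avoid} $s$. If $c_i$ is such a witness for each $i$, then
\begin{equation}\label{eq:avoid}
sc_1\cdots c_k\notin\omega(G).
\end{equation}
Indeed, if $c_1\cdots c_k$ divides the order of an element of $P$, then $c_i$ divides the order of its $i$th component, and so this order is prime to $s$.

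Fix a chief series of $G$. By \eqref{eq:priv} and Lemma~\ref{l:table}, the sets $R_{i,\alpha_i}$, $R_{i,\beta_i}$, $R_{i,\gamma_i}$ satisfy the hypothesis of Lemma~\ref{l:three}. So the series has a nonabelian simple factor $S_i$ such that two of these sets consist of primes confined to $S_i$.

\begin{lemma}\label{l:distinct}
The factors $S_1,\dots,S_k$ of the series are distinct.
\end{lemma}

\begin{proof}
Suppose that $S_i$ and $S_j$ are the same factor $S$, where $i\neq j$. Take nonadjacent big primes $r_1,r_2\in\pi(L_i)$ and nonadjacent big primes $s_1,s_2\in\pi(L_j)$, all confined to $S$. The four products $r_ls_m$ lie in $\omega(P)$, and hence in $\omega(S)$. This contradicts Lemma~\ref{l:split}.
\end{proof}

Put $K=\bigcap_iC_G(S_i)$. By Lemma~\ref{l:chief}, $\prod S_i\leq G/K\leq\prod\Aut S_i$.

\begin{lemma}\label{l:Si}
The following hold for every $i$:
\begin{enumerate}
\item[(1)] $S_i=Y_i(u_i)$, where $u_i=v_i^{\nu_i}$ for a prime $v_i>x_i^{\eta/2}$, and $\nu_i\rk Y_i\leq b$;
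\item[(2)] the witnesses of $R_{i,\alpha_i}$ and $R_{i,\beta_i}$ are confined to $S_i$;
\item[(3)] no big prime divisor of $|L_i|$ divides $|S_j|$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on $i$. By (3) for the larger indices and (P4), the exponent of $S_i$ is at most $M|L_1|\cdots|L_i|\leq x_i^{D_1}$. By (P1), each of the three sets used to define $S_i$ contains a prime greater than $x_i^\eta$. So (1) follows from (P2) and \eqref{eq:b}. In particular, $v_i>y$, the results of Section~3 apply to $S_i$, and no big prime divides $|\Out S_i|$.

One of the two sets confined to $S_i$ is $R_{i,e}$ with $e\geq1$. Let $r,r'$ be its witnesses. Then $rr'\in\omega(L_i)$ by Lemma~\ref{l:faces}, so $rr'\in\omega(S_i)$. Let $s\neq v_i$ be a prime from the third set. If $s$ divides $|C_G(S_i)|$, then Lemma~\ref{l:ext}, applied to the preimage of the socle of $G/C_G(S_i)$, shows that $s$ is adjacent to $r$ or $r'$. This is not the case. Hence $s$ is confined to $S_i$, and (2) follows.

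Suppose that a big prime $s\in\pi(L_i)$ divides $|S_j|$, $j\neq i$. Since $S_i\times S_j$ is a section of $G$, it follows from (2) that $s$ is adjacent to the witnesses of both $R_{i,\alpha_i}$ and $R_{i,\beta_i}$. This contradicts \eqref{eq:priv} and Lemma~\ref{l:table}.
\end{proof}

In the next proof we pass to successive centralizers, as in \cite{YGSV,GV}.

\begin{lemma}\label{l:piK}
$\pi(K)\subseteq\{v_1,\dots,v_k\}$.
\end{lemma}

\begin{proof}
Suppose that $s\in\pi(K)$ differs from all $v_i$. Let $r_i,r_i'$ be the witnesses avoiding $s$. They are prime to $|K|$, and $r_ir_i'\in\omega(S_i)$.

Let $H_0$ be the preimage of $S_1\times\dots\times S_k$ in $G$. We construct subgroups $H_0\geq H_1\geq\dots\geq H_k$ such that $H_i$ maps onto $S_{i+1}\times\dots\times S_k$ and $s$ divides $|H_i\cap K|$. Given $H_{i-1}$, apply Lemma~\ref{l:ext} to the preimage of $S_i$ in $H_{i-1}$. We obtain an element $g_i$ of order $c_i\in\{r_i,r_i'\}$ whose centralizer in $H_{i-1}\cap K$ has order divisible by $s$. As $c_i$ is prime to $|K|$, the group $C_{H_{i-1}}(g_i)$ covers $S_{i+1}\times\dots\times S_k$. Let $H_i$ be the preimage of this product in $C_{H_{i-1}}(g_i)$.

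The elements $g_1,\dots,g_k$ commute with each other and with an element of order $s$ in $H_k$. This contradicts \eqref{eq:avoid}.
\end{proof}

\begin{lemma}\label{l:same}
Let $a=a^\sharp$. If $a\in\omega(S_i)$, then $a\in\omega(L_i)$. The converse holds if $v_i$ does not divide $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:Si}(3), every big prime divisor of $|S_i|$ divides $|L_i|$. So the first claim follows from \eqref{eq:priv}. In particular, $v_j\in\pi(L_j)$ for all $j$. Hence a big prime $s\in\pi(L_i)$ other than $v_i$ does not divide $|K|$, by Lemma~\ref{l:piK}. Nor does it divide $|S_j|$ for $j\neq i$, or $|\Out S_j|$ for any $j$. So $s$ is confined to $S_i$.
\end{proof}

In the next two proofs we omit the index $i$. A maximal torus of $\wh S$ is an abelian group with at most $b$ generators, and $|Z(\wh S)|\leq z$. So by (P4),
\begin{equation}\label{eq:small}
a/a^\sharp\leq(zM)^b\quad\text{for every divisor $a$ of the order of a maximal torus of }\wh S.
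\end{equation}

\begin{lemma}\label{l:char}
$v_i=p_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $r$ be a witness avoiding $v$. Among the numbers $a=a^\sharp\in\omega(L)$ divisible by $r$, choose one that is maximal under divisibility. Then $v$ does not divide $a$. By Lemma~\ref{l:same}, $a$ lies in $\omega(S)$ and is also maximal among the element orders of $S$ composed of big primes. Applying Lemma~\ref{l:faces}(2) to $L$ and to $S$, we obtain
$$f_1(p)^\sharp=a=f_2(u)^\sharp,$$
where $f_1$ is a monic divisor of $F$ and $f_2=\prod_{e\in J}\Phi_e$ for a face $J$ of $Y$. Both polynomials are nonconstant, as $a>1$. Put $c_2=f_1(p)/a$ and $c_1=f_2(u)/a$. By (P4) and \eqref{eq:small}, these integers are at most $(zM)^b$. Since $c_1f_1(p)=c_2f_2(u)$, condition (P6) yields $v=p$.
\end{proof}

\begin{lemma}\label{l:ident}
For every $i$, we have $u_i=p_i$, and either $Y_i=X_i$ or $\{X_i,Y_i\}=\{B_n,C_n\}$ for some~$n$.
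\end{lemma}

\begin{proof}
We have $u=p^\nu$, and $e(r,u)=e/(e,\nu)$ for $r\in R_e$. If $e\in E(X)$, then $R_e\neq\varnothing$ by (P5). The same is true if $e/(e,\nu)\in E(Y)$. Indeed, in this case $e<z$, and $\Phi_e(p)$ divides $\Phi_{e/(e,\nu)}(u)$. Since $\Phi_e(p)\geq p-1>(zM)^b$, it has a big prime divisor by \eqref{eq:small}.

Now Lemmas~\ref{l:faces}(1) and~\ref{l:same} show that $X$, $Y$ and $\nu$ satisfy the hypothesis of Lemma~\ref{l:type}. As $X\neq B_4,C_4$, it remains to exclude the case $X={}^2D_4$, $Y\in\{B_4,C_4\}$. Here, for $r\in R_6$, we have $pr\in\omega(S)$ and $pr\notin\omega(L)$ by Lemma~\ref{l:table}. This contradicts Lemma~\ref{l:same}.
\end{proof}

\begin{lemma}\label{l:K}
$K=1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:piK} and~\ref{l:char}, $\pi(K)\subseteq\{p_1,\dots,p_k\}$. So $K$ has odd order and is solvable. If $K\neq1$, then for some $i$ it has a characteristic subgroup $K_1$ such that $V=K/K_1$ is a nontrivial elementary abelian $p_i$-group. The group $S_i$ acts on $V$. Let $g\in S_i$ be the element of order $a$ given by Lemma~\ref{l:def}. It lifts to an element of order $a$ in $G/K_1$ centralizing a nontrivial element of $V$. Hence $p_ia\in\omega(G)$, and $p_ia\in\omega(L_i)$ by \eqref{eq:priv}. If $Y_i=X_i$, this contradicts the choice of $g$. Otherwise, we may take $a\in R_{i,\alpha_i}$, contrary to Lemma~\ref{l:table}.
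\end{proof}

Thus $\prod S_i\leq G\leq\prod\Aut S_i$. Recall that every maximal torus of $\Inndiag S_i$ meets every coset of $S_i$ in $\Inndiag S_i$ \cite[Theorem~2.2.6]{GLS}. Therefore,
\begin{equation}\label{eq:coset}
\text{\parbox{0.8\textwidth}{a semisimple element of $S_i$ is centralized by some element of each coset of $S_i$ in $\Inndiag S_i$.}}
\end{equation}

\begin{lemma}\label{l:iso}
$S_i\simeq L_i$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that $\{X_i,Y_i\}=\{B_n,C_n\}$. Let $w$ be the number from Lemma~\ref{l:BC} for $p=p_i$. For each $j$, take a witness $c_j$ avoiding $2$, and put $c=\prod_{j\neq i}c_j$. If $c$ divides the order of an element of $P$, then all its components except the $i$th have odd order. So $wc\in\omega(P)$ if and only if $w\in\omega(L_i)$. If $Y_i=C_n$, then $wc\in\omega(G)$, and hence $w\in\omega(B_n(p_i))$, a contradiction.

Thus $Y_i=B_n$ and $X_i=C_n$, and $G$ has an element $g$ of order $wc$. Let $t=(t_1,\dots,t_k)$, $t_j\in\Aut S_j$, be the $2$-part of $g$. It centralizes a power of $g$ of order $c$, which lies in $\prod_{j\neq i}S_j$. We have $\Aut S_i=\Inndiag S_i$ and $|\Out S_i|=2$. By \eqref{eq:coset}, some $t'\in tS_i$ also centralizes an element of order $c_i$ in $S_i$. By \eqref{eq:avoid}, the order of $t'$ is odd. It follows that $t_j=1$ for $j\neq i$ and $t_i\in S_i$. The odd prime divisors of $w$ are confined to $S_i$, so $S_i$ contains a power of $g$ of order $w$. This contradicts Lemma~\ref{l:BC}.
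\end{proof}

We may now identify $\prod S_i$ with $P$, so that $P\leq G\leq\Aut P$.

\begin{lemma}\label{l:final}
$G\cap\prod_i\Inndiag L_i=P$.
\end{lemma}

\begin{proof}
Otherwise, the intersection contains a coset $Pt$ of prime order $s$. For each $i$, take $g_i\in L_i$ whose order is a witness avoiding $s$. By \eqref{eq:coset}, some element of $Pt$ centralizes $g_1\cdots g_k$. Its order is divisible by $s$, contrary to \eqref{eq:avoid}.
\end{proof}

The groups $L_i$ are pairwise nonisomorphic by (P3), so $\Aut P=\prod\Aut L_i$. For the types $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ and $E_8$, we have $\Aut L_i=\Inndiag L_i$, because $p_i>3$ is a prime. If only these types occur, then $G=P$ by Lemma~\ref{l:final}. Theorem~\ref{th1} is proved.

\begin{proof}[Proof of Corollary~{\em\ref{cor}}]
The number of groups $L_2(p)$, $p$ a prime, of order at most $x$ grows like a constant multiple of $x^{1/3}/\log x$. By the order formulas, there are only $O(x^{1/4})$ other nonabelian simple groups of order at most $x$. So the first assertion follows from Theorem~\ref{th1} with $X_1=\dots=X_k=A_1$. The Sylow $2$-subgroups of $L_2(p)$ are abelian whenever $p\equiv3,5\pmod8$. These primes have density $1/2$, and the second assertion follows.
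\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge Univ. Press, 2000.

\bibitem{BKPS} L. Babai, W.~M. Kantor, P.~P. P\'alfy, \'A. Seress, Black-box recognition of finite simple groups of Lie type by statistics of element orders, \emph{J. Group Theory} \textbf{5} (2002), 383--401.

\bibitem{BM} M. Brou\'e, J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, \emph{J. Reine Angew. Math.} \textbf{395} (1989), 56--67.

\bibitem{But} A.~A. Buturlakin, Spectra of finite linear and unitary groups, \emph{Algebra Logic} \textbf{47} (2008), 91--99.

\bibitem{Cohen} S.~D. Cohen, The distribution of Galois groups and Hilbert's irreducibility theorem, \emph{Proc. London Math. Soc. (3)} \textbf{43} (1981), 227--250.

\bibitem{DL} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math. (2)} \textbf{103} (1976), 103--161.

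\bibitem{DM} D.~I. Deriziotis, G.~O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, \emph{Trans. Amer. Math. Soc.} \textbf{303} (1987), 39--70.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GM} I.~B. Gorshkov, N.~V. Maslova, The group $J_4\times J_4$ is recognizable by spectrum, \emph{J. Algebra Appl.} \textbf{20} (2021), 2150061.

\bibitem{Gr} M.~A. Grechkoseeva, On difference between the spectra of the simple groups $B_n(q)$ and $C_n(q)$, \emph{Siberian Math. J.} \textbf{48} (2007), 73--75.

\bibitem{Survey} M.~A. Grechkoseeva, V.~D. Mazurov, W. Shi, A.~V. Vasil'ev, N. Yang, Finite groups isospectral to simple groups, \emph{Commun. Math. Stat.} \textbf{11} (2023), 169--194.

\bibitem{GSV} M.~A. Grechkoseeva, A.~M. Staroletov, A.~V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

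\bibitem{GV} M.~A. Grechkoseeva, A.~V. Vasil'ev, On finite groups isospectral to groups with abelian Sylow $2$-subgroups, arXiv:2409.15873.

\bibitem{GT} R.~M. Guralnick, P.~H. Tiep, Finite simple unisingular groups of Lie type, \emph{J. Group Theory} \textbf{6} (2003), 271--310.

\bibitem{Split} M.~L. Lewis, J. Mirzajani, A.~R. Moghaddamfar, A.~V. Vasil'ev, M.~A. Zvezdina, Simple groups whose prime graph or solvable graph is split, arXiv:1809.09811.

\bibitem{LMVW} T. Li, A.~R. Moghaddamfar, A.~V. Vasil'ev, Zh. Wang, On recognition of the direct squares of the simple groups with abelian Sylow $2$-subgroups, \emph{Ricerche Mat.} (2024), arXiv:2312.07907.

\bibitem{MT} G. Malle, D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge Univ. Press, 2011.

\bibitem{M} V.~D. Mazurov, Characterizations of finite groups by sets of orders of their elements, \emph{Algebra Logic} \textbf{36} (1997), 23--32.

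\bibitem{MS} V.~D. Mazurov, W.~J. Shi, A criterion of unrecognizability by spectrum for finite groups, \emph{Algebra Logic} \textbf{51} (2012), 160--162.

\bibitem{Pr} A.~A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, \emph{Math. USSR-Sb.} \textbf{61} (1988), 167--183.

\bibitem{TZ} P.~H. Tiep, A.~E. Zalesskii, Hall--Higman type theorems for semisimple elements of finite classical groups, \emph{Proc. London Math. Soc. (3)} \textbf{97} (2008), 623--668.

\bibitem{TZ2} P.~H. Tiep, A.~E. Zalesski, Minimal polynomials of $p$-elements of finite groups of Lie type with cyclic Sylow $p$-subgroups, arXiv:2503.11542.

\bibitem{Vas} A.~V. Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, \emph{Siberian Math. J.} \textbf{46} (2005), 396--404.

\bibitem{VV} A.~V. Vasil'ev, E.~P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{44} (2005), 381--406.

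\bibitem{VV2} A.~V. Vasil'ev, E.~P. Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{50} (2011), 291--322.

\bibitem{WVGZ} Zh. Wang, A.~V. Vasil'ev, M.~A. Grechkoseeva, A.~Kh. Zhurtov, Criterion for nonsolvability of finite groups and recognition of direct squares of simple groups, \emph{Algebra Logic} \textbf{61} (2022), 288--300.

\bibitem{YGSV} N. Yang, I.~B. Gorshkov, A.~M. Staroletov, A.~V. Vasil'ev, On recognition of direct powers of finite simple linear groups by spectrum, \emph{Ann. Mat. Pura Appl.} \textbf{202} (2023), 2699--2714.

\bibitem{Zav} A.~V. Zavarnitsine, Properties of element orders in covers for $L_n(q)$ and $U_n(q)$, \emph{Siberian Math. J.} \textbf{49} (2008), 246--256.

\end{thebibliography}

\end{document}
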